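\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A compressible fluid and a beam]{Strong solutions with vacuum for a compressible fluid interacting with a damped or undamped beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

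\begin{abstract}
We study the compressible Navier--Stokes equations in a periodic two-dimensional channel whose upper wall is an Euler--Bernoulli beam. We prove local existence and uniqueness of strong solutions for every damping coefficient $\delta\ge0$, for any initial shape of the beam above the bottom, and for initial densities which may vanish. The only compatibility condition is the no-slip condition. The solution persists as long as the density is bounded and the beam does not touch the bottom. The second restriction cannot be removed: for all values of the physical constants there are smooth data, with zero density, for which contact occurs in finite time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
A viscous gas fills a periodic channel between a rigid bottom and an elastic beam. Mitra \cite{Mi} proved that this system has a strong solution for a short time if the beam is damped and initially flat, the density is positive, and the data are smooth and satisfy a second order compatibility condition. We remove these restrictions, prove uniqueness, and describe how the solution can break down.

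Let $\T=\mathbb R/L\mathbb Z$. Denote by $\eta(x,t)$ the displacement of the beam and by $h=1+\eta$ its height. The fluid occupies $\Omega_t=\{(x,y):x\in\T,\ 0<y<h(x,t)\}$. Its density is $\rho$, its velocity is $u$, and $\dot u=u_t+u\cdot\nabla u$. The system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\rho_t+\dv(\rho u)=0,\qquad \rho\dot u=\dv\Sigma&\text{in }\Omega_t,\\[1mm]
u(x,0,t)=0,\qquad u(x,h(x,t),t)=\eta_te_2&\text{on }\T,\\[1mm]
\eta_{tt}+B\eta_t+A\eta=f:=-e_2\cdot\Sigma|_{y=h}\,(e_2-h_xe_1)&\text{on }\T,\\[1mm]
(\rho,\rho u,\eta,\eta_t)|_{t=0}=(\rho_0,\rho_0u_0,\eta_0,\eta_1).
\end{array}\right.
\end{equation}
Here $A=\alpha\partial_x^4-\beta\partial_x^2$ and $B=-\delta\partial_x^2$. The stress is $\Sigma=\mu(\nabla u+\nabla u^T)+(\mu'\dv u-P)\Id$, with $P=a\rho^\gamma-p_{ext}$ and $(\nabla u)_{ij}=\partial_ju_i$. We assume
\begin{equation}\label{const}
\mu>0,\quad\mu+\mu'\ge0,\quad a>0,\quad\gamma>1,\quad p_{ext}\ge0,\quad\alpha>0,\quad\beta\ge0,\quad\delta\ge0 .
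\end{equation}
The matrix $\dv u\,\Id-\nabla u^T$ is divergence free. It also contributes nothing to $f$, because $\frac{d}{dx}u_1(x,h)=0$. So the system does not change if we take, as we do from now on,
\[
\Sigma=S(\nabla u)-P\,\Id,\qquad S(\xi)=\mu\xi+(\mu+\mu')(\tr\xi)\Id .
\]
Note that $S(\xi):\xi\ge\mu|\xi|^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, and use the latter for duality too. The energy balance is
\begin{equation}\label{energy}
\frac d{dt}\Big\{\int_{\Omega_t}\Big(\frac{\rho|u|^2}2+\frac{a\rho^\gamma}{\gamma-1}\Big)+\frac{\|\eta_t\|^2+(A\eta,\eta)}2+p_{ext}\int_\T h\Big\}+\int_{\Omega_t}S(\nabla u):\nabla u+\delta\|\eta_{tx}\|^2=0 .
\end{equation}

\subsection{Transformation of the problem to a fixed domain}
We use Lagrangian coordinates, as in \cite{MT}. Let $\Omega=\T\times(0,1)$, $h_0=1+\eta_0$ and $X_0(x,z)=(x,zh_0(x))$. Let $X$ solve $X_t=u(X,t)$, $X(0)=X_0$, and set
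\[
v=u\circ X,\quad F=\nabla X,\quad J=\det F,\quad \vr=h_0\,(\rho_0\circ X_0),\quad v_0=u_0\circ X_0 .
\]
Then $\rho\circ X=\vr/J$, $v_t=\dot u\circ X$ and $X(x,1,t)=(x,h(x,t))$. Define
\[
V=\{\varphi\in H^1(\Omega)^2:\ \varphi|_{z=0}=0,\ \varphi_1|_{z=1}=0\},\qquad\tau\varphi=\varphi_2|_{z=1}.
\]
The system becomes
\begin{equation}\label{lin}
\vr v_t=\dv\Pi,\qquad v\in V,\qquad\tau v=\eta_t,\qquad\eta_{tt}+B\eta_t+A\eta=f=-\Pi_{22}|_{z=1},
\end{equation}
where $\Pi=(\Sigma\circ X)\cof F$ and $\cof F=JF^{-T}$. Explicitly,
\begin{equation}\label{law}
\begin{gathered}
\Pi=\bA(F)\nabla v-G(F),\qquad F_t=\nabla v,\\
\bA(F)\xi=S(\xi F^{-1})\cof F,\qquad G(F)=(a\vr^\gamma J^{-\gamma}-p_{ext})\cof F .
\end{gathered}
\end{equation}
The tensor $\bA(F)$ is symmetric, and $\bA(F)\xi:\xi\ge\mu J|F|^{-2}|\xi|^2$.

\subsection{Functional settings and the main results}
Fix $q\in(2,4)$. We abbreviate $L^r(0,T;H^s)$ to $L^rH^s$, and similarly for other spaces. The space variable ranges over $\T$, $\Omega$ or $\Omega_t$, according to the function.

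\begin{mydef}\label{def}
A \emph{strong solution} on $[0,T]$ is a triple $(\rho,u,\eta)$ with $\rho\ge0$, $h>0$ on $\T\times[0,T]$, and
\begin{equation}\label{class}
\begin{gathered}
\rho\in L^\infty W^{1,q},\qquad u\in L^\infty H^1\cap L^2H^2\cap L^1W^{2,q},\qquad\sqrt\rho\,\dot u\in L^2L^2,\\
\eta\in L^\infty H^3,\qquad\eta_t\in L^\infty H^1\cap L^2H^{3/2},\qquad\eta_{tt}\in L^2H^{-1/2},\\
tu\in L^\infty H^2,\qquad t^{1/2}u\in L^2W^{2,q},\qquad t\sqrt\rho\,\dot u\in L^\infty L^2,\qquad t\dot u\in L^2H^1,\\
t\eta\in L^\infty H^4,\qquad t\eta_t\in L^\infty H^2,\qquad t\eta_{tt}\in L^\infty L^2,
\end{gathered}
\end{equation}
which satisfies \eqref{sys} almost everywhere. The initial values are attained in the sense of distributions.
\end{mydef}

Since $u\in L^1W^{2,q}$, the flow $X$ of a strong solution exists and $F\in W^{1,1}W^{1,q}$. Hence $(v,\eta)$ solves \eqref{lin}--\eqref{law}, and \eqref{class} holds with $(\vr,v,v_t)$ in place of $(\rho,u,\dot u)$. Conversely, take such a Lagrangian solution with $J>0$ and $h>0$. Then $X(t)=X_0+\int_0^tv$ has positive Jacobian and maps $\partial\Omega$ homeomorphically onto $\partial\Omega_t$. By degree theory it is a diffeomorphism onto $\Omega_t$, and we recover a strong solution.

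\begin{thm}\label{main}
Assume \eqref{const}. Let
\[
\eta_0\in H^3(\T),\quad\min h_0>0,\quad\eta_1\in H^1(\T),\quad0\le\rho_0\in W^{1,q}(\Omega_0),\quad u_0\in H^1(\Omega_0),
\]
with $u_0(x,0)=0$ and $u_0(x,h_0(x))=\eta_1(x)e_2$. Then \eqref{sys} has a unique strong solution on some interval $[0,T]$. The time $T>0$ depends only on $q$, $L$, the constants in \eqref{const} other than $\delta$, and an upper bound for
\begin{equation}\label{size}
\|\rho_0\|_{W^{1,q}}+\|u_0\|_{H^1}+\|\eta_0\|_{H^3}+\|\eta_1\|_{H^1}+\|1/h_0\|_{L^\infty}+\delta .
\end{equation}
\end{thm}

Let $T^*$ be the maximal time of existence. If $T^*<\infty$, then \eqref{energy} bounds $h$ in $L^\infty H^2\cap W^{1,\infty}L^2$, so $h$ extends continuously to $\T\times[0,T^*]$.

\begin{thm}\label{cont}
If $T^*<\infty$, then
\[
\limsup_{t\to T^*}\|\rho(t)\|_{L^\infty}=\infty\qquad\text{or}\qquad\min_{x\in\T}h(x,T^*)=0 .
\]
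\end{thm}

For an incompressible fluid, contact never occurs and strong solutions are global \cite{GH,Liu}. The corresponding statement is false for the data of Theorem \ref{main}, even if the density stays bounded.

\begin{thm}\label{contact}
Assume \eqref{const}. There is $\omega_1>0$ with the following property. If $n$ is a large integer and $k=2\pi n/L$, then the solution with data
\[
\rho_0=0,\qquad h_0=1/k,\qquad\eta_1=-\omega_1k\cos kx,\qquad u_0=ky\,\eta_1e_2
\]
has $T^*<\infty$ and $\min_xh(x,T^*)=0$.
\end{thm}

\subsection{Strategy}
(i) \emph{A coupled linear problem.} An undamped beam has no smoothing of its own, so we do not decouple it from the fluid. In \eqref{lin} neither $\vr$ nor $V$ depends on time. The system can therefore be differentiated in time without creating boundary terms. This yields solutions for regular data with positive density.

(ii) \emph{Uniform estimates.} We bound these solutions in terms of \eqref{size} alone. A tangential estimate controls the beam, up to a small multiple of $\|\sqrt\vr\,v_t\|$. To obtain this small factor near vacuum, we replace $\vr$ by a Lipschitz function which vanishes where $\vr$ is small. The time-differentiated energy with weight $t^2$ then gives $v\in L^1W^{2,q}$.

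(iii) \emph{Continuation.} If $\rho$ and $1/h$ are bounded, the time-differentiated energy obeys a linear Gronwall inequality whose coefficient is the physical dissipation.

(iv) \emph{Contact.} In a thin layer of zero density, the force on the beam is essentially a multiple of $-\partial_t\log h$. We compare the beam with a free beam which crosses the bottom by a small amount. If $h$ stayed positive, the difference would satisfy three incompatible energy relations.

\subsection{Comments on initial and compatibility conditions}
Theorem \ref{main} prescribes nothing about the initial acceleration. In particular it needs neither the boundary condition on $\dot u(0)$ of \cite{Mi} nor the condition $\dv\Sigma(0)\in\sqrt{\rho_0}\,L^2$ of \cite{CCK}. The solution stays in the spaces of its data. The solutions of \cite{Mi} satisfy \eqref{class}, so they are unique.

Two limitations should be noted. The fluid in Theorem \ref{contact} has viscosity but no mass, and we do not know whether breakdown occurs for some $\rho_0\not\equiv0$. Also, all our results are two-dimensional.

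\subsection{Bibliographical comments}
Weak solutions for compressible fluids bounded by an elastic shell were constructed in \cite{BS}. After \cite{Mi}, Maity and Takahashi \cite{MT} proved existence and uniqueness of strong solutions for a damped plate with nonzero initial displacement. Their $L^p$--$L^q$ theory is three-dimensional, includes heat conduction and small global solutions, and admits some data rougher than ours. A structure governed by the wave equation is treated in \cite{MRT}, a viscoelastic shell in \cite{Ng}, and Navier slip conditions in \cite{BDN}. To our knowledge, all previous results on strong solutions assume a positive density and exclude the undamped beam. Mensah and Ngougoue Ngougoue \cite{MN} note that an analogue of the theorem of Cho, Choe and Kim \cite{CCK} is open for fluid-structure problems. They prove a continuation criterion for a damped shell in three dimensions, which requires among other things $\nabla u,\nabla\rho\in L^2L^\infty$.

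In a fixed domain, vacuum is allowed in \cite{CCK}, and the compatibility condition is removed by time weights in \cite{GLLZ}. Continuation under an upper bound on the density is due to Sun and Zhang \cite{SZ} in two dimensions and to Sun, Wang and Zhang \cite{SWZ} in three. We use their logarithmic estimate, together with Hoff's idea \cite{Ho} of estimating $\dot u$.

For incompressible fluids, the undamped beam was treated by Badra and Takahashi \cite{BT}, and by Schwarzacher and Su \cite{SS}, who used the time-differentiated energy. Liu \cite{Liu} proved global existence for $(u_0,\eta_0,\eta_1)\in H^1\times H^3\times H^1$. His argument combines a tangential estimate, an $H^{-1/2}$ estimate of $\eta_{tt}$, and weights $t^2$. Proposition \ref{apriori} follows the same order. The differences are that the mass $\vr$ degenerates, and that the weighted bounds are needed for existence itself.

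For compressible fluids, Breit and Roy \cite{BR} give a no-contact criterion which assumes, among other things, $\dv u\in L^1L^\infty$. Trifunovi\'c \cite{Tr} studies weak solutions with contact. Tawri and Ward \cite{TW} prove contact in finite time under Navier slip conditions. We know of no earlier proof of contact for strong solutions of \eqref{sys}.

\subsection{Outline}
Section \ref{s2} collects the linear tools. Theorems \ref{main}, \ref{cont} and \ref{contact} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Analysis of some linear equations}\label{s2}

\subsection{An elliptic system}
\begin{lem}\label{ell}
Let $\bA$ be a tensor field on $\Omega$ with $\bA\xi:\xi\ge c|\xi|^2$, $c>0$. Let $w\in V$ solve $\dv(\bA\nabla w-\cG)=g$, $\tau w=\psi$.
\begin{itemize}
\item[(a)] If $\bA\in C^\theta(\overline\Omega)$ for some $\theta\in(0,1)$, then $\|w\|_{W^{1,4}}\le C(\|g\|_{W^{-1,4}}+\|\cG\|_{L^4}+\|\psi\|_{H^1})$.
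\item[(b)] If $\bA\in W^{1,q}$ and $r\in\{2,q\}$, then $\|w\|_{W^{2,r}}\le C(\|g\|_{L^r}+\|\cG\|_{W^{1,r}}+\|\psi\|_{W^{2-1/r,r}})$.
\item[(c)] If $\bA\in W^{1,q}$, $g=0$ and $\psi=0$, then $\|\nabla w\|_{L^\infty}\le C(1+\|\cG\|_{L^\infty})\log(e+\|\cG\|_{W^{1,q}})$.
\end{itemize}
The constants depend on $\bA$ only through $c$ and a bound for the indicated norm.
\end{lem}
\begin{proof}
These estimates are classical. Results for smooth bounded domains apply, since $\Omega$ is diffeomorphic to an annulus. For H\"older coefficients and $g=0$, $\psi=0$, one has $\|\nabla w\|_{\mathcal X}\le C\|\cG\|_{\mathcal X}$ for $\mathcal X=L^4$ and for $\mathcal X=BMO$, whose norm includes the $L^2$ norm; see \cite{Ac}. This estimate is stable under perturbations of $\bA$ which are small in $C^{\theta/2}$. Bounded sets of $C^\theta$ are precompact in $C^{\theta/2}$, so the constant is uniform. As $H^1(\T)\subset W^{3/4,4}(\T)$, we obtain (a).

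Part (b) is the $W^{2,r}$ estimate of \cite{ADN}. The first order term is absorbed by means of $\||\nabla\bA||\nabla w|\|_{L^r}\le\kappa\|w\|_{W^{2,r}}+C_\kappa\|\nabla w\|$. Part (c) follows, as in \cite{SWZ}, from (b), the $BMO$ estimate, and the inequality $\|\phi\|_{L^\infty}\le C+C\|\phi\|_{BMO}\log(e+\|\phi\|_{W^{1,q}})$. The last inequality is obtained by comparing averages over dyadic balls.
\end{proof}

We note that $H^2(\T)\subset W^{2-1/q,q}(\T)$, because $q<4$. Also, $W^{1,q}(\Omega)$ is an algebra which multiplies $H^1(\Omega)$ into itself, because $q>2$.

\subsection{Energy identities}
By Green's formula, a solution of \eqref{lin} satisfies
\begin{equation}\label{green}
(\vr v_t,\varphi)+(\Pi,\nabla\varphi)+(f,\tau\varphi)=0\qquad\text{for all }\varphi\in V.
\end{equation}
Put
\[
\cE(v,\eta)=\tfrac12\big(\|\sqrt\vr\,v\|^2+\|\eta_t\|^2+(A\eta,\eta)\big),\qquad E=\cE(v_t,\eta_t).
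\]

\begin{lem}\label{en}
Let $0\le\vr\in L^\infty$. Suppose that \eqref{lin} holds on a time interval on which $v\in H^1V$, $\Pi\in L^2H^1$ and $\eta\in L^2H^4\cap H^1H^2\cap H^2L^2$. Then
\begin{equation}\label{e0}
\tfrac d{dt}\cE(v,\eta)+(\Pi,\nabla v)+\delta\|\eta_{tx}\|^2=0 .
\end{equation}
If moreover $\Pi_t\in L^2L^2$, then in the sense of distributions
\begin{equation}\label{e1}
E'+(\Pi_t,\nabla v_t)\le0 .
\end{equation}
\end{lem}
\begin{proof}
For \eqref{e0}, take $\varphi=v$ in \eqref{green}. The difference quotients in time of $(v,\eta,\Pi)$ also solve \eqref{lin}. Apply \eqref{e0} to them, drop the term with $\delta$, and let the step tend to zero. The remaining terms converge in $L^1_{loc}$, and we obtain \eqref{e1}.
\end{proof}

The lemma applies to strong solutions away from $t=0$. For them, \eqref{e0} is \eqref{energy}.

\subsection{A linear fluid-beam system}
We call $(v_0,\eta_0,\eta_1)$ \emph{regular data} if $v_0\in V\cap H^2$, $\eta_0\in H^4$ and $\eta_1=\tau v_0\in H^2$. Set
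\[
\tn v=\|v\|_{L^\infty H^1}+\|v_t\|_{L^2H^1}+\|v\|_{L^2W^{2,q}},\qquad\|\cG\|_*=\|\cG_t\|_{L^2L^2}+\|\cG\|_{L^2W^{1,q}} .
\]

\begin{lem}\label{linear}
Let $T\le1$, let $\vr\in L^\infty$ with $\inf\vr>0$, and let $\bA_0\in W^{1,q}$ be symmetric and uniformly positive. Take regular data, and $\cG$ with $\|\cG\|_*<\infty$ and $\cG(0)\in H^1$. Then \eqref{lin} with $\Pi=\bA_0\nabla v-\cG$ has a unique solution such that
\[
\tn v+\|E\|_{L^\infty}^{1/2}\le C\big(\|v_0\|_{H^2}+\|\eta_0\|_{H^4}+\|\eta_1\|_{H^2}+\|\cG(0)\|_{H^1}+\|\cG\|_*\big).
\]
The constant does not depend on $T$.
\end{lem}
\begin{proof}
Choose increasing finite-dimensional subspaces of $\{\varphi\in V:\tau\varphi\in H^2\}$ which contain $v_0$ and have dense union. In the $n$-th of them solve, for all test functions $\varphi$ in that subspace,
\[
(\vr v^n_t,\varphi)+(\bA_0\nabla v^n-\cG,\nabla\varphi)+(\eta^n_{tt}+B\eta^n_t+A\eta^n,\tau\varphi)=0,
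\]
where $\eta^n=\eta_0+\int_0^t\tau v^n$ and $v^n(0)=v_0$. Let $E^n=\cE(v^n_t,\eta^n_t)$.

At $t=0$ we have $\Pi(0)\in H^1$ and $B\eta_1+A\eta_0\in L^2$. So we may integrate the second term by parts and take $\varphi=v^n_t(0)$. Since $\inf\vr>0$, this bounds $E^n(0)^{1/2}$ by the first four norms on the right of the claimed estimate. Differentiating in time and taking $\varphi=v^n_t$ gives
\[
(E^n)'+c\|\nabla v^n_t\|^2\le C\|\cG_t\|^2 .
\]
We pass to a weak limit, and obtain all the bounds except the one in $L^2W^{2,q}$. Test functions in $H^1_0$ give $\vr v_t=\dv\Pi$. Since $v_t\in L^2L^q$ and $\eta_t\in L^\infty H^2$, Lemma \ref{ell}(b) gives the missing bound. Green's formula then yields the beam equation, and hence $\eta\in L^2H^4$. Uniqueness follows from \eqref{e0}.
\end{proof}

\section{Local existence of the non linear coupled system}\label{s3}

\subsection{Regular data with positive density}
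A solution of \eqref{lin}--\eqref{law} is called \emph{regular} if $\inf J>0$, $\tn v<\infty$, $E\in L^\infty$, $v\in L^\infty H^2$ and $\eta\in L^\infty H^4$.

\begin{prop}\label{reg}
Let $\vr,F_0\in W^{1,q}$ with $\inf\vr>0$ and $\inf\det F_0>0$, and take regular data. Then there is a regular solution on some interval $[0,T]$ with $F(0)=F_0$. The time $T$ and a bound for $\tn v$ depend only on bounds for the norms of the data, for $1/\vr$ and for $1/\det F_0$.
\end{prop}
\begin{proof}
Let $\bar v(0)=v_0$, $\tn{\bar v}\le R$ and $\bar F=F_0+\int_0^t\nabla\bar v$. Let $v$ be given by Lemma \ref{linear} with $\bA_0=\bA(F_0)$ and
\[
\cG[\bar v]=(\bA(F_0)-\bA(\bar F))\nabla\bar v+G(\bar F).
\]
Then $\cG[\bar v](0)=G(F_0)$. Denoting derivatives in $F$ by a prime,
\[
\cG[\bar v]_t=(\bA(F_0)-\bA(\bar F))\nabla\bar v_t-\bA'(\bar F)[\nabla\bar v]\nabla\bar v+G'(\bar F)[\nabla\bar v].
\]
For any $w$ we have
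\[
\Big\|\int_0^t\nabla w\Big\|_{L^\infty W^{1,q}}\le CT^{1/2}\tn w,\qquad\|\nabla w\|_{L^4L^4}\le CT^{(1-2\theta)/4}\tn w,\qquad\theta=\frac q{4q-4}<\frac12 .
\]
The second bound comes from $\|\nabla w\|_{L^4}\le C\|\nabla w\|^{1-\theta}\|w\|_{W^{2,q}}^\theta$. For small $T$, the matrix $\bar F$ stays uniformly close to $F_0$, where $\bA$ and $G$ are smooth functions of $F$. Hence, for some $\sigma>0$,
\[
\|\cG[\bar v]-G(F_0)\|_*\le C_RT^\sigma,\qquad\|\cG[\bar v]-\cG[\tilde v]\|_*\le C_RT^\sigma\tn{\bar v-\tilde v}.
\]
Choose $R$ large in terms of the data, and then $T$ small. The set of admissible $\bar v$ contains the solution for $\cG=G(F_0)$, and $\bar v\mapsto v$ is a contraction of this set into itself. For the fixed point, Lemma \ref{ell}(b) with $\bA(F)$ gives $v\in L^\infty H^2$. The beam equation then gives $\eta\in L^\infty H^4$.
\end{proof}

\subsection{Estimates uniform in the vacuum and in the damping}
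Let $F_0=\nabla X_0$, and suppose that
\begin{equation}\label{M}
\|\vr\|_{W^{1,q}}+\|v_0\|_{H^1}+\|\eta_0\|_{H^3}+\|\eta_1\|_{H^1}+\|1/h_0\|_{L^\infty}+\delta\le M .
\end{equation}
Put $N(t)=\|v(t)\|_{W^{2,q}}$ and $\vartheta=1-2/q\in(0,\frac12)$. Fix $\kappa_0=\kappa_0(M)\in(0,1]$ so small that the condition
\begin{equation}\label{boot}
\int_0^TN\,dt\le\kappa_0
\end{equation}
implies $J\ge1/(2M)$ and $h\ge1/(2M)$.

\begin{prop}\label{apriori}
Consider a regular solution on $[0,T]$, $T\le1$, which satisfies \eqref{M} and \eqref{boot}. Then the Lagrangian versions of all norms in \eqref{class} are at most $C(M)$, and
\begin{equation}\label{Nb}
\|t^\vartheta N\|_{L^2(0,T)}\le C(M),\qquad\int_0^TN\,dt\le C(M)\,T^{1/2-\vartheta}.
\end{equation}
\end{prop}
\begin{proof}
The constants $C$ depend on $M$, and $C_\kappa$ also depends on a small parameter $\kappa$. By \eqref{boot}, $\bA=\bA(F)$ and $G=G(F)$ are bounded in $L^\infty W^{1,q}$, the tensor $\bA$ is uniformly positive, and $|\bA_t|+|G_t|\le C|\nabla v|$. From \eqref{e0} we get $\|\eta_t\|+\|\eta\|\le C$. Set
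\begin{gather*}
Y=\|\sqrt\vr\,v_t\|,\qquad Z=\|\nabla v_x\|,\qquad b=\|\eta_t\|_{H^1}^2+\|\eta\|_{H^3}^2,\\
U=1+\|\nabla v\|^2+b,\qquad\cI(t)=1+\int_0^t(1+N)U .
\end{gather*}
The trace theorem applied to $v$ and $v_x$, followed by Lemma \ref{ell}(b), gives
\begin{equation}\label{H2}
\|\eta_t\|_{H^{3/2}}\le C(Z+U^{1/2}),\qquad\|v\|_{H^2}+\|\Pi\|_{H^1}+\|f\|_{H^{1/2}}\le C(Y+Z+U^{1/2}).
\end{equation}

\emph{Step 1. Tangential derivatives.} We first approximate $\vr$. Let $\eps=\kappa^2/3$. Since $\vr$ is bounded in $C^\vartheta$, there is a smooth $r$ with $|r-\vr|\le\eps$ and $|\nabla r|\le C_\kappa$. Put $\vr_\kappa=(r-2\eps)_+$. Then $0\le\vr-\vr_\kappa\le\min(\vr,3\eps)$, and $\vr_\kappa=0$ wherever $\vr\le\eps$. Consequently
\begin{equation}\label{rk}
0\le\vr-\vr_\kappa\le\kappa\sqrt\vr,\qquad|\nabla\vr_\kappa|\le C_\kappa\sqrt\vr .
\end{equation}
In \eqref{green}, take for $\varphi$ the Fourier truncations in $x$ of $-v_{xx}$. In the limit,
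\[
-(\vr v_t,v_{xx})+(\Pi_x,\nabla v_x)-(f,\eta_{txx})=0 .
\]
By \eqref{rk}, the first term satisfies
\begin{align*}
-(\vr v_t,v_{xx})&=\tfrac12\tfrac d{dt}\|\sqrt{\vr_\kappa}\,v_x\|^2+(\partial_x\vr_\kappa\,v_t,v_x)-((\vr-\vr_\kappa)v_t,v_{xx})\\
&\ge\tfrac12\tfrac d{dt}\|\sqrt{\vr_\kappa}\,v_x\|^2-C_\kappa YU^{1/2}-\kappa YZ .
\end{align*}
Next, $\|\bA_x\nabla v\|\le C\|\nabla v\|_{L^{2q/(q-2)}}\le C\|\nabla v\|^{\vartheta}\|v\|_{H^2}^{1-\vartheta}$. With \eqref{H2} this gives
\[
(\Pi_x,\nabla v_x)\ge cZ^2-\kappa(Y^2+Z^2)-C_\kappa U .
\]
Finally, by the beam equation,
\[
-(f,\eta_{txx})=\tfrac12\tfrac d{dt}\big(\|\eta_{tx}\|^2+(A\eta_x,\eta_x)\big)+\delta\|\eta_{txx}\|^2 .
\]
For small $\kappa$ we conclude that
\begin{equation}\label{st1}
b(t)+\int_0^tZ^2\le C\kappa\int_0^tY^2+C_\kappa\cI(t).
\end{equation}

\emph{Step 2. The acceleration of the beam.} Let $\Lambda=(1-\partial_x^2)^{1/2}$. Multiplying the beam equation by $\Lambda^{-1}\eta_{tt}$ gives
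\[
\|\eta_{tt}\|_{H^{-1/2}}^2+\tfrac d{dt}\big(\tfrac12B\eta_t+A\eta,\Lambda^{-1}\eta_t\big)=(A\eta_t,\Lambda^{-1}\eta_t)+(f,\Lambda^{-1}\eta_{tt}).
\]
The differentiated quantity is at most $Cb$ in absolute value. The first term on the right is at most $C(Z^2+U)$. By the trace inequality, $\|f\|^2\le C\|\Pi\|\|\Pi\|_{H^1}\le\kappa(Y^2+Z^2)+C_\kappa U$. Using \eqref{st1}, we find
\begin{equation}\label{st2}
\int_0^t\|\eta_{tt}\|_{H^{-1/2}}^2\le C\kappa\int_0^tY^2+C_\kappa\cI(t).
\end{equation}

\emph{Step 3. The acceleration of the fluid.} Taking $\varphi=v_t$ in \eqref{green} gives
\begin{align*}
Y^2+\tfrac d{dt}\big(\tfrac12\bA\nabla v-G,\nabla v\big)&=\big(\tfrac12\bA_t\nabla v-G_t,\nabla v\big)-(f,\eta_{tt})\\
&\le C(1+N)U+C(Y+Z+U^{1/2})\|\eta_{tt}\|_{H^{-1/2}} .
\end{align*}
With \eqref{st1} and \eqref{st2}, this yields $\|\nabla v(t)\|^2+\int_0^tY^2\le C\kappa\int_0^tY^2+C_\kappa\cI(t)$. Fix $\kappa$ so that the first term on the right is absorbed. Then $U\le C\cI$. Since $\int_0^T(1+N)\le2$, Gronwall's lemma gives $\cI\le C$. Thus
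\begin{equation}\label{st3}
\sup_{[0,T]}U+\int_0^T\big(Y^2+\|v\|_{H^2}^2+\|\eta_t\|_{H^{3/2}}^2+\|f\|_{H^{1/2}}^2+\|\eta_{tt}\|_{H^{-1/2}}^2\big)\le C .
\end{equation}

\emph{Step 4. Time weights.} We have $\Pi_t=\bA\nabla v_t+\bA_t\nabla v-G_t$. By Ladyzhenskaya's inequality and \eqref{st3},
\[
\|\bA_t\nabla v-G_t\|^2\le C(1+\|\nabla v\|_{L^4}^4)\le C(1+\|v\|_{H^2}^2).
\]
Multiply \eqref{e1} by $t^2$, and put $D=\int_0^Tt^2\|\nabla v_t\|^2$, which is finite. We get
\begin{equation}\label{st4}
\|t^2E\|_{L^\infty}+D\le C+C\int_0^TtE .
\end{equation}
We bound the three parts of $\int tE$. The part with $Y^2$ is bounded by \eqref{st3}. Since $\eta_{tt}=\tau v_t$,
\[
\int_0^Tt\|\eta_{tt}\|^2\le C\|t\eta_{tt}\|_{L^2H^{1/2}}\|\eta_{tt}\|_{L^2H^{-1/2}}\le CD^{1/2}.
\]
Multiplying the beam equation by $\eta_{tt}$ gives
\[
(A\eta_t,\eta_t)=\tfrac d{dt}\big(\tfrac12B\eta_t+A\eta,\eta_t\big)+\|\eta_{tt}\|^2-(f,\eta_{tt}).
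\]
The differentiated quantity is again bounded by $Cb$. So $\int_0^Tt(A\eta_t,\eta_t)\le C+CD^{1/2}$. Now \eqref{st4} yields
\[
\|t^2E\|_{L^\infty}+D+\int_0^TtE\le C .
\]
Lemma \ref{ell}(b) and the beam equation then bound $tv$ in $L^\infty H^2$ and $t\eta$ in $L^\infty H^4$.

\emph{Step 5. The $W^{2,q}$ bound.} By interpolation,
\begin{gather*}
\|\vr v_t\|_{L^q}\le C\|\vr v_t\|^{1-\vartheta}\|\vr v_t\|_{H^1}^\vartheta\le CY^{1-\vartheta}\|\nabla v_t\|^\vartheta,\\
\|\eta_t\|_{W^{2-1/q,q}}\le C\|\eta_t\|_{H^{3/2+\vartheta}}\le C\|\eta_t\|_{H^{3/2}}^{1-2\vartheta}\|\eta_t\|_{H^2}^{2\vartheta}.
\end{gather*}
Hence Lemma \ref{ell}(b) and Young's inequality give
\[
t^\vartheta N\le C\big(1+Y+t\|\nabla v_t\|+\|\eta_t\|_{H^{3/2}}+t^{1/2}\|\eta_t\|_{H^2}\big).
\]
The right-hand side is bounded in $L^2(0,T)$. This proves \eqref{Nb}, since $\vartheta<\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
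\emph{Approximation.} Let $\vr^n=\vr+1/n$, and let $\eta_0^n,\eta_1^n$ be the Fourier truncations of $\eta_0,\eta_1$. Put $v_0^n=z\eta_1^ne_2+w^n$, where $w^n\in C_c^\infty(\Omega)$ tends to $v_0-z\eta_1e_2$ in $H^1_0$. Define $X_0^n$ from $\eta_0^n$. For large $n$, these data are regular and satisfy \eqref{M}, with $M$ depending only on a bound for \eqref{size}. Fix $T_0\le1$ such that $C(M)T_0^{1/2-\vartheta}\le\kappa_0/2$ in \eqref{Nb}.

For fixed $n$, Proposition \ref{reg} gives a regular solution satisfying \eqref{boot} on some interval $[0,t_n]$. Suppose that we have such a solution on $[0,T]$, where $t_n\le T<T_0$. By Proposition \ref{apriori}, $\int_0^TN\le\kappa_0/2$. Moreover, at almost every time in $(t_n/2,T)$, the values of $(F,v,\eta,\eta_t)$ satisfy the hypotheses of Proposition \ref{reg} with bounds independent of $T$. Restarting close to $T$, we prolong the solution by a time independent of $T$, and \eqref{boot} persists if this time is small. After finitely many steps we reach $T_0$.

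\emph{Passage to the limit.} The bounds of Proposition \ref{apriori} hold on $[0,T_0]$ uniformly in $n$. Extract a subsequence which converges weakly-$*$ in the corresponding spaces. By \eqref{Nb}, $F^n$ is bounded in $W^{1,s}W^{1,q}$ for some $s>1$. So $F^n$ converges uniformly, and $\Pi^n\rightharpoonup\bA(F)\nabla v-G(F)$ in $L^2H^1$. All terms of \eqref{lin} therefore pass to the limit. So do the initial conditions, because $\sqrt{\vr^n}\,v^n$ is bounded in $H^1L^2$ and $\eta_t^n$ is bounded in $H^1H^{-1/2}$. The limit has $J,h\ge1/(2M)$, so it defines a strong solution.

\emph{Uniqueness.} Let $(v,\eta)$ and $(\bar v,\bar\eta)$ come from two strong solutions with the same data. Put $w=v-\bar v$ and $\zeta=\eta-\bar\eta$. Then
\[
|\Pi-\bar\Pi-\bA(F)\nabla w|\le C|F-\bar F|(1+|\nabla\bar v|),\qquad\|(F-\bar F)(t)\|^2\le t\int_0^t\|\nabla w\|^2 .
\]
By \eqref{class} and the initial conditions, $\cE(w,\zeta)\to0$ as $t\to0$. So \eqref{e0}, applied to the difference, gives
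\[
\int_0^t\|\nabla w\|^2\le C\int_0^ts\big(1+\|\nabla\bar v(s)\|_{L^\infty}^2\big)\Big(\int_0^s\|\nabla w\|^2\Big)ds .
\]
Since $t^{1/2}\bar v\in L^2W^{2,q}$, Gronwall's lemma gives $w=0$. Hence the two solutions coincide. \qed

\begin{remark}
The passage to the limit applies to any convergent sequence of data and damping coefficients for which \eqref{size} is bounded. By uniqueness, the Lagrangian solution depends continuously on them in the weak-$*$ topology of \eqref{class}. In particular, as $\delta\to0$ the damped solutions converge to the undamped one on a fixed time interval.
\end{remark}

\section{Continuation of the solution}\label{s4}

\begin{proof}[Proof of Theorem \ref{cont}]
Suppose that $T^*<\infty$ and that $\rho$ and $1/h$ are bounded on $[0,T^*)$. Fix $t_0\in(0,T^*)$. We show that \eqref{size} stays bounded on $(t_0,T^*)$. By \eqref{energy},
\begin{equation}\label{c0}
\|h\|_{H^2}+\|\eta_t\|\le C,\qquad\int_0^{T^*}\|\nabla u\|^2\le C .
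\end{equation}

\emph{Step 1. The accelerations.} In Eulerian variables, $2E=\|\sqrt\rho\,\dot u\|^2+\|\eta_{tt}\|^2+(A\eta_t,\eta_t)$. We have $\partial_t\cof F=(\dv u\,\Id-\nabla u^T)\cof F$. The material derivatives of $\nabla u$ and $P$ are $\nabla\dot u-(\nabla u)^2$ and $-\gamma a\rho^\gamma\dv u$. Therefore
\[
(\Pi_t,\nabla v_t)=\int_{\Omega_t}\Big(S\big(\nabla\dot u-(\nabla u)^2\big)+\gamma a\rho^\gamma\dv u\,\Id+\Sigma(\dv u\,\Id-\nabla u^T)\Big):\nabla\dot u ,
\]
and \eqref{e1} gives
\begin{equation}\label{c1}
E'+\tfrac\mu2\|\nabla\dot u\|^2\le C(1+\|\nabla u\|_{L^4}^4).
\end{equation}

At a fixed time let $\Phi(x,z)=(x,zh(x,t))$ and $\hat u=u\circ\Phi\in V$. Then $\tau\hat u=\eta_t$ and
\begin{equation}\label{c2}
\dv(\bA(\nabla\Phi)\nabla\hat u-\cG)=g,\qquad\cG=(P\circ\Phi)\cof\nabla\Phi,\qquad g=h\,(\rho\dot u)\circ\Phi .
\end{equation}
By \eqref{c0}, $\bA(\nabla\Phi)$ is uniformly positive and bounded in $C^{1/2}$, and $\cG$ is bounded. We have $\|g\|^2\le CE$. Equation \eqref{c2} gives $\|g\|_{H^{-1}}\le C(1+\|\nabla u\|)$. Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega$. Ladyzhenskaya's inequality for $\nabla\Delta_D^{-1}g$ gives $\|g\|_{W^{-1,4}}^4\le C\|g\|_{H^{-1}}^2\|g\|^2$. Also $\|\eta_t\|_{H^1}^4\le C\|\eta_t\|^2\|\eta_t\|_{H^2}^2\le C(1+E)$. Thus Lemma \ref{ell}(a) yields
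\begin{equation}\label{c3}
\|\nabla u\|_{L^4}^4\le C(1+\|\nabla u\|^2)(1+E).
\end{equation}
By \eqref{c0}, \eqref{c1}, \eqref{c3} and Gronwall's lemma,
\[
\|E\|_{L^\infty(t_0,T^*)}+\int_{t_0}^{T^*}\|\nabla\dot u\|^2\le C .
\]
Now \eqref{c3} gives $\|\nabla u\|^4\le C(1+\|\nabla u\|^2)$, so $\|u\|_{H^1}\le C$. Green's formula for \eqref{c2} gives $\|f\|_{H^{-1/2}}\le C(1+\|\nabla u\|+\|g\|)\le C$. Since $\eta_{tt}$ and $B\eta_t$ are bounded in $L^2$, the beam equation gives $\|\eta\|_{H^{7/2}}\le C$. In particular $\nabla\Phi$ is bounded in $W^{1,\infty}$.

\emph{Step 2. The density.} Let $R=e+\|\nabla\rho\|_{L^q}$ and $\lambda=1+\|\dot u\|_{H^1}$. Since $\dot u$ vanishes on the bottom, $\lambda\in L^2(t_0,T^*)$. Split $\hat u$ into the solution of \eqref{c2} with $\cG=0$ and the solution with $g=0$ and zero trace. Apply Lemma \ref{ell}(b) to both parts and Lemma \ref{ell}(c) to the second. As $\|\cG\|_{W^{1,q}}\le CR$, we obtain
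\[
\|u\|_{W^{2,q}}\le C(\lambda+R),\qquad\|\nabla u\|_{L^\infty}\le C(\lambda+\log R).
\]
The function $(\nabla\rho)\circ X=F^{-T}\nabla(\vr/J)$ is absolutely continuous in time with values in $L^q$. Its derivative is $-(\nabla u^T\nabla\rho+\nabla\rho\dv u+\rho\nabla\dv u)\circ X$. Hence
\[
R'\le C\|\nabla u\|_{L^\infty}R+C\|u\|_{W^{2,q}}\le C(\lambda+\log R)R .
\]
So $R$ is bounded on $(t_0,T^*)$.

\emph{Step 3. Conclusion.} At almost every time in $(t_0,T^*)$, the solution satisfies the hypotheses of Theorem \ref{main}, with a uniform bound for \eqref{size}. Restart it at such a time close to $T^*$. By uniqueness, this extends the solution beyond $T^*$, a contradiction.
\end{proof}

\section{Contact in finite time}\label{s5}

We prove Theorem \ref{contact}. Since $\vr=0$, the density vanishes at all times. By Theorem \ref{cont}, it is enough to show that $T^*<\infty$. We assume $T^*=\infty$ and reach a contradiction for large $n$.

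\subsection{Rescaling and the free beam}
By uniqueness, the solution has period $2\pi/k$ in $x$. Let $\eps=1/k\le1$, and write
\[
h=\eps\,\tilde h(kx,k^2t),\qquad u=k\,\tilde u(kx,ky,k^2t).
\]
We drop the tildes, so that now $x\in\mathbb R/2\pi\mathbb Z$. Then $\dv S(\nabla u)=0$, the no-slip conditions keep their form, and
\begin{equation}\label{b1}
h_{tt}-\delta h_{txx}+\alpha h_{xxxx}=\phi:=\eps f_0+\eps^2\beta h_{xx}-\eps^3p_{ext},\qquad h(0)=1,\quad h_t(0)=-\omega_1\cos x .
\end{equation}
Here $f_0=-e_2\cdot S(\nabla u)|_{y=h}(e_2-h_xe_1)$. The solution of \eqref{b1} with $\phi=0$ is
\[
h^*=1-\omega(t)\cos x,\qquad\omega''+\delta\omega'+\alpha\omega=0,\quad\omega(0)=0,\quad\omega'(0)=\omega_1 .
\]
Let $d\in(0,1]$ be a number to be fixed later. Choose $\omega_1>0$ so that $\max_{t\ge0}|\omega|=1+d$. Then
\begin{equation}\label{b2}
\min h^*=-d,\qquad h^*_{xx}=1-h^*,\qquad|\omega|+|\omega'|+|\omega''|\le C .
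\end{equation}
In this section the constants, including those in $O(\cdot)$, do not depend on $\eps$ or $d$. The rescaled energy identity gives
\begin{equation}\label{b3}
\|h_t\|+\|h_{xx}\|\le C,\qquad\|h\|_{H^2}\le C(1+t),\qquad\int_0^\infty\big(\eps\|\nabla u\|^2+\delta\|h_{tx}\|^2\big)\le C .
\end{equation}
We also need an inequality for positive periodic functions; compare \cite{GH,Liu}. Integration by parts gives $\int h_x^4/h^2=3\int h_x^2h_{xx}/h$, so $\int h_x^4/h^2\le9\|h_{xx}\|^2$. Therefore
\begin{equation}\label{b4}
\int\frac{h_x^2}h\,dx\le C .
\end{equation}

\subsection{The force exerted by the fluid}
Let $\nu=2\mu+\mu'>0$. For $\psi\in H^1$, test $\dv S(\nabla u)=0$ with $(y\psi/h)e_2$. We have $\int_0^h\partial_yu_2\,dy=h_t$ and $\int_0^h\partial_xu_1\,dy=\partial_x\int_0^hu_1\,dy$. Hence
\[
-(f_0,\psi)=\nu\int\frac{h_t}h\,\psi\,dx+\int r\Big(\frac\psi h\Big)_xdx,\qquad r=\int_0^h\big(\mu y\,\partial_xu_2-(\mu+\mu')u_1\big)dy .
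\]
Since $u_1=0$ at $y=0$, we have $|r|\le Ch^{3/2}(\int_0^h|\nabla u|^2dy)^{1/2}$. By \eqref{b3} and \eqref{b4},
\[
\Big|\int r\Big(\frac\psi h\Big)_xdx\Big|\le C\|\nabla u\|\Big(\int h\psi_x^2+\frac{h_x^2}h\,\psi^2\Big)^{1/2}\le C(1+t)^{1/2}\|\nabla u\|\,\|\psi\|_{H^1}.
\]
We can therefore write
\[
\phi=m_t+R,\qquad m=-\eps\nu\log h,\qquad\|R\|_{H^{-1}}\le C(1+t)^{1/2}\eps\|\nabla u\|+C\eps^2 .
\]
For a function $g(t)$, put $[g]=\int_0^\infty e^{-t}g\,dt$. Then $[g']=[g]$ if $g(0)=0$ and $g$ grows at most polynomially. Let $Q=\int_0^tR$. By \eqref{b3},
\begin{equation}\label{b5}
\big[\|R\|_{H^{-1}}^2\big]\le C\eps,\qquad\|Q\|_{H^{-1}}\le C\sqrt\eps\,(1+t).
\end{equation}
By \eqref{b3} and \eqref{b4}, the function $m$ satisfies $m(0)=0$ and
\begin{equation}\label{b6}
m\ge-C\eps(1+t),\qquad|(m,h)|\le C\eps(1+t)^2,\qquad(m,h_{xx})=\eps\nu\int\frac{h_x^2}h=O(\eps).
\end{equation}

\subsection{Three energy relations}
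Let $w=h-h^*$ and $W=\int_0^tw$. Then $w(0)=w_t(0)=0$, and
\begin{align}
w_{tt}-\delta w_{txx}+\alpha w_{xxxx}&=\phi,\label{w1}\\
w_t-\delta w_{xx}+\alpha W_{xxxx}&=m+Q.\label{w2}
\end{align}
Integrating \eqref{w2} in $x$, and using \eqref{b5} and the lower bound in \eqref{b6}, we get
\[
\|m\|_{L^1}\le C\|w_t\|+C\sqrt\eps\,(1+t).
\]
In particular $\cM:=[\|m\|_{L^1}]\le C$. For $j\ne0$, the $j$-th Fourier coefficient of \eqref{w2} gives
\[
\alpha j^4|\widehat W_j|\le C\|w_t\|+C\sqrt\eps\,(1+t)+\delta j^2|\widehat w_j|+|\widehat Q_j| .
\]
Let $\pi_K$ be the projection on the frequencies $|j|>K$. Divide by $|j|$, square and sum. For $K\ge\frac12$ we obtain
\begin{equation}\label{hf}
\|\pi_KW_{xxx}\|^2\le CK^{-1}\big(\|w_t\|^2+\|w_{xx}\|^2\big)+C\eps(1+t)^2,
\end{equation}
with $C$ independent of $K$. Taking $K=\frac12$ shows that $\|W_{xxx}\|\le C(1+t)$.

Multiply \eqref{w2} by $w$ and by $-w_{xx}$, and \eqref{w1} by $w_t$. Applying $[\,\cdot\,]$, we get
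\begin{align*}
I_0&:=\big[\tfrac12\|w\|^2+\tfrac\alpha2\|W_{xx}\|^2+\delta\|w_x\|^2\big]=[(m+Q,w)],\\
I_1&:=\big[\tfrac12\|w_x\|^2+\tfrac\alpha2\|W_{xxx}\|^2+\delta\|w_{xx}\|^2\big]=-[(m+Q,w_{xx})],\\
I_2&:=\big[\tfrac12\|w_t\|^2+\tfrac\alpha2\|w_{xx}\|^2+\delta\|w_{tx}\|^2\big]=[(\phi,w_t)].
\end{align*}
By \eqref{b5}, both $[(Q,w)]$ and $[(Q,w_{xx})]=[(Q-R,W_{xx})]$ are $O(\sqrt\eps)$. Hence \eqref{b6} and \eqref{b2} give
\begin{align}
I_0&=-[(m,h^*)]+O(\sqrt\eps)\le d\,\cM+C\sqrt\eps,\label{I0}\\
I_1&=[(m,1-h^*)]+O(\sqrt\eps)=\cM+I_0+O(\sqrt\eps)\ge\cM-C\sqrt\eps.\label{I1}
\end{align}
Since $(f_0,h_t)=-\int S(\nabla u):\nabla u\le0$, we have $(\phi,h_t)\le C\eps^2$. Moreover,
\[
[(\phi,h_t^*)]=[(m,h_t^*-h_{tt}^*)]+[(R,h_t^*)].
\]
Therefore
\begin{equation}\label{I2}
I_2\le C\cM+C\sqrt\eps\le C .
\end{equation}

\subsection{Conclusion}
Let $K\ge1$. The frequencies $|j|\le K$ contribute at most $K^2I_0$ to $I_1$. By \eqref{hf}, the frequencies $|j|>K$ contribute at most $CK^{-1}I_2+C\eps$ to its first two terms. For the third term we integrate by parts in $t$ and in $x$:
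\[
\delta\big[\|\pi_Kw_{xx}\|^2\big]=\delta\big[(w_{tx}-w_x,\pi_KW_{xxx})\big]\le CI_2^{1/2}\big(K^{-1}I_2+\eps\big)^{1/2}.
\]
Thus $I_1\le K^2I_0+CK^{-1/2}I_2+C\sqrt\eps$. Together with \eqref{I0}--\eqref{I2}, this gives
\[
\cM\le\big(K^2d+C_0K^{-1/2}\big)\cM+CK^2\sqrt\eps,
\]
where $C_0$ is independent of $K$, $d$ and $\eps$. Choose $K$ with $C_0K^{-1/2}\le\frac14$, and then $d=1/(4K^2)$. This fixes $\omega_1$. We obtain $\cM\le CK^2\sqrt\eps$, and \eqref{I0} gives
\[
\big[\|w\|^2\big]\le CK^2\sqrt\eps .
\]
On the other hand, $h>0$ means that $w>-h^*$. So $[\|w\|^2]\ge[\|\min(h^*,0)\|^2]$. The right-hand side does not depend on $\eps$, and it is positive because $\min h^*=-d$. For large $n$ this is a contradiction, and Theorem \ref{contact} is proved. \qed

\begin{thebibliography}{99}
\bibitem{Ac} P. Acquistapace, On BMO regularity for linear elliptic systems, \emph{Ann. Mat. Pura Appl.} (4) 161 (1992), 231--269.
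\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.
\bibitem{BT} M. Badra and T. Takahashi, Gevrey regularity for a system coupling the Navier--Stokes system with a beam: the non-flat case, arXiv:1910.07301.
\bibitem{BDN} K. Bhandari, I. A. Djebour and \v S. Ne\v casov\'a, Maximal regularity for a compressible fluid-structure interaction system with Navier-slip boundary conditions, arXiv:2604.00973.
\bibitem{BR} D. Breit and A. Roy, Compressible fluids and elastic plates in 2D: a conditional no-contact theorem, arXiv:2411.01994.
\bibitem{BS} D. Breit and S. Schwarzacher, Compressible fluids interacting with a linear-elastic shell, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.
\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.
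\bibitem{GLLZ} H. Gong, J. Li, X.-G. Liu and X. Zhang, Local well-posedness of isentropic compressible Navier--Stokes equations with vacuum, arXiv:1905.07851.
\bibitem{GH} C. Grandmont and M. Hillairet, Existence of global strong solutions to a beam-fluid interaction system, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1283--1333.
\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{Liu} Y. Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090.
\bibitem{MRT} D. Maity, A. Roy and T. Takahashi, Existence of strong solutions for a system of interaction between a compressible viscous fluid and a wave equation, \emph{Nonlinearity} 34 (2021), 2659--2687.
\bibitem{MT} D. Maity and T. Takahashi, Existence and uniqueness of strong solutions for the system of interaction between a compressible Navier--Stokes--Fourier fluid and a damped plate equation, arXiv:2006.00488.
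\bibitem{MN} P. R. Mensah and P. M. Ngougoue Ngougoue, Blow-up criteria and weak--strong uniqueness for compressible fluid--viscoelastic shell interactions, arXiv:2605.04314.
\bibitem{Mi} S. Mitra, Local existence of strong solutions for a fluid-structure interaction model, arXiv:1808.06716.
\bibitem{Ng} P. M. Ngougoue Ngougoue, Local well-posedness for barotropic compressible fluid-viscoelastic shell interactions, arXiv:2510.03936.
\bibitem{SS} S. Schwarzacher and P. Su, Existence of strong solutions for a perfect elastic beam interacting with Navier--Stokes equations, arXiv:2308.04253.
\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, \emph{J. Math. Pures Appl.} 95 (2011), 36--47.
\bibitem{SZ} Y. Sun and Z. Zhang, A blow-up criterion of strong solutions to the 2D compressible Navier--Stokes equations, \emph{Sci. China Math.} 54 (2011), 105--116.
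\bibitem{TW} K. Tawri and N. Ward, Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition, arXiv:2604.06362.
\bibitem{Tr} S. Trifunovi\'c, Contact in fluid-plate interaction: formation and detachment, arXiv:2505.10508.
\end{thebibliography}
\end{document}
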